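\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\OT}{\Omega_T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\sfc}{\mathsf c}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\begin{frontmatter}
\title{Nonlocal traffic models with overtaking: global large-data solutions and the singular limit for a continuum of driver classes}
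\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider a nonlocal traffic model in which drivers with different Lagrangian markers overtake each other and revise their markers at an arbitrarily small positive rate. It includes multi-class versions of the Aw--Rascle--Zhang and Lighthill--Whitham--Richards models. As the kernel concentrates, we prove that solutions converge along subsequences to a global entropy solution of the local model. The initial data may be arbitrarily large and contain vacuum, and neither total variation bounds nor Riemann invariants enter the limit. The theorem covers general monotone kernels, as well as finite systems whose number of classes tends to infinity at any rate. Its main hypothesis is that the limiting distribution of speeds has no gaps and extends far enough downwards. Compactness comes from a new velocity averaging lemma in which the drift may oscillate arbitrarily and is only bounded in $L^\infty$. Regularity of the drift is replaced by positivity of the weak limit, which the entropy production supplies.
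\end{abstract}
\end{frontmatter}

\section{Introduction}
In the Aw--Rascle--Zhang (ARZ) traffic model \cite{AR,Zhang} and its generalization, the GARZ model \cite{FHS}, the speed $V(\rho,\omega)$ depends on the density $\rho$ and on a Lagrangian marker $\omega$ that describes the driver. In nonlocal versions, drivers respond to an average over a downstream stretch of road whose length is of order $\eta$. The singular limit problem asks whether the local model is recovered as $\eta\to0$.

The GARZ model allows one marker at each point, so nobody overtakes. On a road with several lanes, many types of drivers are present at once. Let $f(t,x,\omega)$ be their density with respect to a probability measure $m$ on a set $Y$ of markers. We study
\begin{equation}\label{eq:NL}
\begin{aligned}
\partial_tf+\partial_x(\cV f)&=Q\coloneqq\tfrac1\tau\big(\rho M(u,\omega)-f\big),&\rho&=\int_Yf\dd m,\\
\cV&=a(\omega)u+s(\omega),&u&=\kappa_\eta*\psi(\rho),
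\end{aligned}
\end{equation}
where $\kappa_\eta=\eta^{-1}\kappa(\cdot/\eta)$. Thus each driver averages their own velocity law $V(\rho,\omega)=a(\omega)\psi(\rho)+s(\omega)$ downstream, and at rate $1/\tau$ draws a new marker from the distribution $Mm$. The formal limit is
\begin{equation}\label{eq:L}
\partial_tf+\partial_x\big(V(\rho,\omega)f\big)=\tfrac1\tau\big(\rho M(\psi(\rho),\omega)-f\big).
\end{equation}
For $V=\omega\psi(\rho)$, this is the multi-class Lighthill--Whitham--Richards (LWR) model \cite{BC,WW} with exchange between classes; a nonlocal variant was introduced in \cite{CG}. For $V=\omega-p(\rho)$, it has the form of the kinetic ARZ model of \cite{HPRV}. Without the source, smooth GARZ solutions correspond to the singular distributions $fm=\rho\,\delta_{\omega(t,x)}$.

For scalar equations, the singular limit has been obtained through total variation bounds \cite{BS,CCMS,FGKP}, entropy production and compensated compactness \cite{CDH}, and Hamilton--Jacobi equations \cite{KP}. For the $2\times2$ GARZ system it was proved by Marconi and Spinolo \cite{MS} when the density is averaged, and by Amadori, Chiarello, Cipollone, Gong and Keimer \cite{ACCGK} when the velocity is averaged. The latter paper is our starting point. It treats the exponential kernel, under a sign condition that makes the total variation of the nonlocal velocity decrease. Its authors ask whether these two restrictions can be lifted, and they suggest compensated compactness.

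We address this question for the model with overtaking, where there is a further obstacle. For general $\psi$ and three or more classes, no complete set of Riemann invariants is known, and the only known convex entropy is that of \cite{BC}. Measure-valued solutions with infinitely many classes were studied in \cite{BCG}. To our knowledge, even the existence of large weak solutions of \eqref{eq:L} has been open. Under a condition on the distribution of speeds, we prove both existence and the singular limit for data of any size.

Classical velocity averaging \cite{GLPS} and its extensions to a fixed rough drift \cite{EKM} do not apply, because the drift in \eqref{eq:NL} is the very quantity that might oscillate. We study instead the effective speed $c(v)$ of vehicles that move with speed $v+b_n(t,x)$ in an oscillating field $b_n$. By counting how often vehicles with nearby speeds overtake, we show that
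\[
c'(v)\ge1+C^{-1}\big(c(v)-v-\ov b\big)^2
\]
if the limit density is positive, where $\ov b$ is the weak limit of $b_n$. Since $c(v)-v$ is bounded, this Riccati inequality on $\R$ forces $c(v)=v+\ov b$. The positivity follows from the entropy production of the source term.

Several ingredients have classical antecedents. Lemma~\ref{lem:cross} is a one-sided $L^1$ form of the div--curl lemma \cite{Tartar}, in the spirit of the biting convergence of Jacobians \cite{BZ}. We prove it, and Lemma~\ref{lem:cons}, with interaction functionals like those of \cite{Bony,GP}. Lower bounds of the type $c'\ge1$ are known for rotation numbers \cite{DS,Mat}, and rigidity through a Riccati inequality goes back to Hopf \cite{Hopf}.

Section~\ref{sec:main} contains the assumptions and main results. In Section~\ref{sec:wp} we solve the nonlocal problem and derive uniform bounds. Section~\ref{sec:limit} proves the averaging lemma and the convergence to a weak solution. Section~\ref{sec:entropy} treats the entropy inequality and weak--strong uniqueness, and Section~\ref{sec:open} lists what remains open.

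\section{Assumptions and main results}\label{sec:main}
Throughout, $T>0$ is arbitrary, $\OT=(0,T)\times\R$, and $m$ is a Borel probability measure on a Borel set $Y\subset\R^d$. Convolutions act in $x$. The law of a function $v$ on $Y$ is the image of $m$ under $v$.

\begin{ass}[kernel, velocity and source]\label{ass:basic}
We assume that
\begin{itemize}
\item $\kappa\ge0$ is bounded, vanishes on $\R_{>0}$, is nondecreasing on $\R_{<0}$, and has integral $1$;
\item $\psi:\R_{\ge0}\to\R$ is bounded, Lipschitz and nonincreasing;
\item $0<a\le A$ and $(1+|s|)/a\le w$ for a constant $A$ and some $w\in L^1(Y)$;
\item $0<\tau<\infty$, $M$ is Lipschitz in $u$ uniformly in $\omega$, $\int_YM(u,\cdot)\dd m=1$, and $0<M_*(\omega)\le M(u,\omega)\le M^*$ for a function $M_*$ and a constant $M^*$.
\end{itemize}
\end{ass}

For $f\ge0$ on $\R\times Y$, we set
\[
H(f)=\iint\frac{f\log f}a\dd m\dd x,\qquad
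\cN(f)=\iint\Big(w+\frac{|x|}a\Big)f\dd m\dd x,\qquad
\cK(f)=\cN(f)+\iint\frac{f\log^+f}a\dd m\dd x.
\]
Young's inequality gives
\begin{equation}\label{eq:young}
f\log^-f\le yf+e^{-y}\qquad(y\ge0).
\end{equation}
Taking $y=|x|$ shows that $H(f)$ is finite whenever $\cK(f)$ is.

\begin{defi}[weak and regular solutions]
A weak solution of \eqref{eq:NL} or \eqref{eq:L} with datum $f_0$ is a weakly continuous map $f:[0,T]\to L^1(\R\times Y)$ with $f\ge0$, $f(0)=f_0$ and $\sup_t\cK(f(t))<\infty$ that satisfies the equation in $\mathcal D'(\OT)$ for a.e.\ $\omega$. A datum $f_0\ge0$ is regular if $\cK(f_0)$, $\|f_0\|_{L^\infty}$ and $\int_Y|f_0(\cdot,\omega)|_{TV(\R)}\dd m$ are finite. A weak solution is regular if these three quantities are bounded on $[0,T]$.
\end{defi}

For regular data, \eqref{eq:NL} has a unique regular solution (Theorem~\ref{theo:wp}). In the singular limit we also let the coefficients vary. This includes finite systems: if $(a,s)$ is constant on each cell of a partition $Y_1,\dots,Y_N$, then the class densities $\int_{Y_i}f\dd m$ solve a closed system of $N$ nonlocal balance laws.

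\begin{ass}[the approximating sequence]\label{ass:seq}
Let $\eta_n\to0$ and $(a_n,s_n)\to(a,s)$ a.e., where all these pairs satisfy Assumption~\ref{ass:basic} with the same $A$ and $w$. Write $H_n,\cK_n$ for the functionals formed with $a_n$. The data $f_{0,n}$ are regular and
\[
f_{0,n}\wto f_0\ \text{in }L^1(\R\times Y),\qquad\sup_n\cK_n(f_{0,n})<\infty,\qquad\limsup_nH_n(f_{0,n})\le H(f_0).
\]
We denote the corresponding regular solutions of \eqref{eq:NL} by $f_n$, and define $\rho_n,u_n,\cV_n,Q_n$ accordingly.
\end{ass}

We say that a real function $v$ \emph{fills} the interval $(\alpha,\beta)$, where $-\infty\le\alpha<\beta\le\infty$, if $\alpha<v\le\beta$ a.e.\ and the absolutely continuous part of its law has a density that is positive a.e.\ on $(\alpha,\beta)$. The singular part is unrestricted.

\begin{ass}[spread of the speeds]\label{ass:spread}
One of the following holds:
\begin{itemize}
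\item[a)] (ARZ type) $a_n\equiv1$, and $s$ fills $(-\infty,\beta)$ for some $\beta\le\infty$;
\item[b)] (LWR type) $s_n\equiv s_0$ is constant, $a$ fills $(0,A)$, and $\rho\mapsto\rho\psi(\rho)$ is strictly increasing;
\item[c)] (arbitrary classes with a diffuse part) there are a set $Y_0$ with $m(Y_0)>0$ and a constant $a_0$ such that $a_n\equiv a_0$ on $Y_0$ and $s|_{Y_0}$ fills $\R$.
\end{itemize}
In addition, one of the following holds:
\begin{itemize}
\item[k1)] the derivative of $\kappa$ on $\R_{<0}$ has a nonzero absolutely continuous part;
\item[k2)] a) or b) holds and the law of $s$, respectively $a$, has no atoms.
\end{itemize}
\end{ass}

\begin{theo}[the singular limit for large data]\label{theo:main}
Let Assumptions~\ref{ass:basic}, \ref{ass:seq} and \ref{ass:spread} hold. Then there is a weak solution $f$ of \eqref{eq:L} with datum $f_0$ such that, along a subsequence,
\begin{gather*}
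f_n(t)\wto f(t)\quad\text{in }L^1(\R\times Y)\text{ for all }t\in[0,T],\\
u_n\to\psi(\rho)\quad\text{and}\quad\psi(\rho_n)\to\psi(\rho)\quad\text{in }L^1_{\rm loc}([0,T]\times\R).
\end{gather*}
If $\psi$ is strictly decreasing, then $\rho_n\to\rho$ in $L^1(\OT)$. Moreover, $f$ is an entropy solution in the sense of Definition~\ref{defi:entropy}.
\end{theo}

\begin{cor}[global existence for the local model]\label{cor:exist}
Let Assumption~\ref{ass:basic} hold, and let $(a_n,s_n)=(a,s)$ satisfy a), b) or c). Then \eqref{eq:L} has an entropy solution on $[0,\infty)$ for every $f_0\ge0$ with $\cK(f_0)<\infty$.
\end{cor}

\begin{rem}[scope of the assumptions]~
\begin{itemize}
\item Case a) covers $V=\omega-p(\rho)$ with Gaussian markers and any bounded, Lipschitz, nondecreasing $p$. No genuine nonlinearity or subcharacteristic condition is imposed.
\item Case b) with $s_0=0$ has bounded positive speeds. Examples are $V=\omega(1+\rho^\gamma)^{-\theta/\gamma}$ with $\gamma\ge1$ and $0<\theta\le1$.
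\item Case c) covers every $N$-class LWR model, for instance $V_i=v_i(1-\rho)^+$, once an arbitrarily small fraction of drivers is given the speed $\psi(\rho)+\omega$ with Gaussian $\omega$.
\item Condition k1) includes the exponential and the compactly supported linear kernel. Under k2), every kernel in Assumption~\ref{ass:basic} is allowed, including $\one_{(-1,0)}$.
\item The theorem does not cover $\tau=\infty$, a fixed finite number of classes, or the model without overtaking of \cite{ACCGK}. It covers a decreasing branch of the flux $\rho V$ only if some fraction of the drivers, however small, can have negative speed.
\end{itemize}
\end{rem}

The compactness behind Theorem~\ref{theo:main} comes from a linear statement, Theorem~\ref{theo:speed}. We record its simplest case.

\begin{theo}[velocity averaging with an oscillating drift]\label{theo:avg}
Let $U\subset\R^2$ be open and bounded, and let $(b_n)$ be bounded in $L^\infty(U)$. Let $0\le f_n\in L^\infty(U\times\R)$ converge weakly in $L^1(U\times\R)$ to $f$, and assume that
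\[
\partial_tf_n+\partial_x\big((v+b_n(t,x))f_n\big)\quad\text{is bounded in }L^1(U\times\R).
\]
If $f>0$ a.e., then $\int f_n\phi\dd v\to\int f\phi\dd v$ in $L^1(U)$ for every bounded measurable $\phi=\phi(v)$ with compact support.
\end{theo}

\begin{rem}[positivity cannot be dropped on any interval]
Let $b$ be nonconstant and periodic with $|b|\le\delta$. Let $\chi\in L^1\cap L^\infty(\R)$ vanish on $[-2\delta,2\delta]$ and be positive elsewhere. With $b_n=b(nx)$, the functions $f_n=\chi(v)/|v+b_n|$ solve the homogeneous equation, and their averages over $(2\delta,3\delta)$ do not converge strongly.
\end{rem}

\section{Well-posedness of the nonlocal system}\label{sec:wp}
\subsection{Existence and uniqueness}
For fixed $\eta$, the usual iteration along characteristics applies.

\begin{theo}[regular solutions]\label{theo:wp}
Under Assumption~\ref{ass:basic}, \eqref{eq:NL} has a unique regular solution for every $\eta>0$ and every regular datum.
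\end{theo}
\begin{proof}
Constants in this proof depend on $\eta$, $T$ and the datum. Let $f^0(t)=f_0$. Given $f^k$, with the associated $\rho^k$ and $u^k$, let $f^{k+1}$ solve
\[
\partial_tf^{k+1}+\partial_x\big((au^k+s)f^{k+1}\big)=\tfrac1\tau\big(\rho^kM(u^k,\omega)-f^{k+1}\big),\qquad f^{k+1}(0)=f_0.
\]
Since $\kappa_\eta\in BV(\R)$ and $\psi$ is bounded and Lipschitz, at each time we have
\[
\|\partial_xu^k\|_{L^\infty}\le C,\qquad|u^k|_{TV}+|\partial_xu^k|_{TV}\le C|\rho^k|_{TV},\qquad\|u^k-u^{k-1}\|_{W^{1,1}\cap L^\infty}\le C\|\rho^k-\rho^{k-1}\|_{L^1}.
\]
The characteristic flow is therefore increasing and bi-Lipschitz, and composition with it preserves the total variation. Along it,
\[
\tfrac{\mathrm d}{\mathrm dt}f^{k+1}=-\big(a\,\partial_xu^k+\tfrac1\tau\big)f^{k+1}+\tfrac1\tau\rho^kM(u^k,\omega).
\]
Hence $f^{k+1}\ge0$. Solving this equation gives $X_{k+1}(t)\le C+C\int_0^tX_k$, first for $X_k=\|f^k\|_{L^\infty}$ and then for $X_k=\int_Y|f^k|_{TV}\dd m$. The same inequality holds for $X_k=\cN(f^k)$, as in \eqref{eq:moment} below. All three quantities are thus bounded uniformly in $k$.

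The difference $f^{k+1}-f^k$ solves the same damped equation with zero datum and source
\[
-a\,\partial_x\big((u^k-u^{k-1})f^k\big)+\tfrac1\tau\big(\rho^kM(u^k,\omega)-\rho^{k-1}M(u^{k-1},\omega)\big).
\]
At each time, this measure on $\R\times Y$ has mass at most $C\|\rho^k-\rho^{k-1}\|_{L^1}$. Consequently $\|(f^{k+1}-f^k)(t)\|_{L^1}\le C\int_0^t\|f^k-f^{k-1}\|_{L^1}$, and $(f^k)$ converges in $C([0,T];L^1)$ to a regular solution. The same estimate for the difference of two regular solutions gives uniqueness.
\end{proof}

\subsection{Entropy balance and uniform bounds}
Let $\mu$ be the finite measure on $\R_{>0}$ with $\kappa(-z)=\mu((z,\infty))$ for a.e.\ $z>0$. With $\Delta_hg=g(\cdot+h)-g$ denoting increments in $x$, we have
\begin{equation}\label{eq:ux}
u-\psi(\rho)=\int_0^\infty\kappa(-z)\,\Delta_{\eta z}\psi(\rho)\dd z,\qquad\eta\,\partial_xu=\int_0^\infty\Delta_{\eta z}\psi(\rho)\dd\mu(z).
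\end{equation}
We also set $\cS(f,u)=\iint a^{-1}Q\,(1+\log f)\dd m\dd x$, with $Q$ as in \eqref{eq:NL}.

\begin{theo}[bounds uniform in $\eta$]\label{theo:bounds}
Every regular solution of \eqref{eq:NL} satisfies
\begin{equation}\label{eq:balance}
\frac{\mathrm d}{\mathrm dt}H(f)+\int_\R\rho\,\partial_xu\dd x=\cS(f,u),\qquad\int_\R\rho\,\partial_xu\dd x\ge0,
\end{equation}
where $t\mapsto H(f(t))$ is absolutely continuous. Moreover,
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\cK(f(t))+\int_{\OT\times Y}\rho M_*\log^-f+\frac1\eta\int_0^\infty\|\Delta_{\eta z}\psi(\rho)\|^2_{L^2(\OT)}\dd\mu(z)\le C,
\end{equation}
where $C$ depends only on $T,\tau,\psi,A,M^*,\|w\|_{L^1}$ and an upper bound for $\cK(f_0)$.
\end{theo}
\begin{proof}
We have $|\cV|/a\le Cw$ and $\int(1+|x|)\rho\dd x\le A\,\cN(f)$. Therefore
\begin{equation}\label{eq:moment}
\frac{\mathrm d}{\mathrm dt}\cN(f)\le\iint\frac{|\cV|}af\dd m\dd x+\frac{M^*\|w\|_{L^1}}\tau\int(1+|x|)\rho\dd x\le C\cN(f),
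\end{equation}
so that $\cN(f)\le C$.

For $0<\delta\le1$, let $h_\delta(f)=(f+\delta)\log(f+\delta)-\delta\log\delta$. The chain rule along characteristics gives
\[
\partial_th_\delta(f)+\partial_x\big(\cV h_\delta(f)\big)+a\big(f-\delta\log(1+f/\delta)\big)\partial_xu=Q\big(1+\log(f+\delta)\big).
\]
Divide by $a$, integrate, and let $\delta\downarrow0$. The term containing $\rho M\log(f+\delta)$ converges monotonically. All other terms have finite limits by dominated convergence and \eqref{eq:young}. This proves the identity in \eqref{eq:balance}.

Let $\Pi(r)=-\int_0^r\xi\psi'(\xi)\dd\xi$, so that $0\le\Pi(r)\le Cr$, and let $L_\psi>0$ be a Lipschitz constant for $\psi$. For $r,r'\ge0$,
\[
r\big(\psi(r')-\psi(r)\big)+\Pi(r')-\Pi(r)=-\int_r^{r'}(\xi-r)\psi'(\xi)\dd\xi\ge\frac{(\psi(r')-\psi(r))^2}{2L_\psi}.
\]
Take $r=\rho(t,x)$ and $r'=\rho(t,x+\eta z)$ and integrate. The terms with $\Pi$ cancel, and \eqref{eq:ux} yields
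\begin{equation}\label{eq:diss}
\int\rho\,\partial_xu\dd x\ge\frac1{2L_\psi\eta}\int_0^\infty\|\Delta_{\eta z}\psi(\rho)\|^2_{L^2(\R)}\dd\mu(z).
\end{equation}

Finally, put $G=\rho M$. Since $G\log^+f\le G\log^+G+f$,
\begin{equation}\label{eq:Sbound}
\tau Q(1+\log f)\le G+G\log^+G+f\log^-f-G\log^-f.
\end{equation}
By Jensen's inequality, $\rho\log^+\rho\le\int f\log^+f\dd m$. Together with \eqref{eq:young}, this gives
\[
\cS(f,u)\le C\big(1+\cK(f)\big)-\frac1{A\tau}\iint\rho M_*\log^-f\dd m\dd x,\qquad\cK(f)\le H(f)+C.
\]
Now \eqref{eq:bounds} follows from \eqref{eq:balance}, \eqref{eq:diss} and Gr\"onwall's inequality.
\end{proof}

\section{The singular limit: convergence to a local weak solution}\label{sec:limit}
We pass to subsequences without relabeling. A bar denotes a weak limit; for example, $u_n\rho_n\wto\ov{u\rho}$.

\subsection{Weak compactness, positivity and consistency}\label{sec:weak}
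Let the assumptions of Theorem~\ref{theo:main} hold. By \eqref{eq:bounds} and the Dunford--Pettis theorem, all $f_n(t)$ lie in one weakly compact subset of $L^1(\R\times Y)$. The functions $\cV_nf_n$ and $Q_n$ are bounded in $L^\infty((0,T);L^1)$. The Arzel\`a--Ascoli theorem therefore gives a weakly continuous $f$ with $f(0)=f_0$ such that $f_n(t)\wto f(t)$ for every $t$. Then $f_n\wto f$ and $\rho_n\wto\rho$ also hold in $L^1$ of space-time. By convexity and Egorov's theorem applied to $1/a_n$, we have $\sup_t\cK(f(t))<\infty$.

\begin{lem}[every marker is present outside vacuum]\label{lem:pos}
We have $f>0$ a.e.\ on $\{\rho>0\}\times Y$.
\end{lem}
\begin{proof}
Let $Z=\{f=0\}\subset\OT\times Y$ and $0<\delta<1$. Since $\int_Zf_n\to0$, the measure of $Z\cap\{f_n>\delta\}$ tends to zero. By \eqref{eq:bounds},
\[
\int_Z\rho_nM_*\le\frac C{|\log\delta|}+M^*\int_{Z\cap\{f_n>\delta\}}\rho_n.
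\]
The last term tends to zero by equi-integrability. Letting $n\to\infty$ and then $\delta\to0$ gives $\int_Z\rho M_*=0$.
\end{proof}

In cases a) and b), the velocity has the form
\begin{equation}\label{eq:form}
\cV_n=b_n(t,x)+\vartheta_n(t,x)v_n(\omega),\qquad(b_n,\vartheta_n,v_n)=\begin{cases}(u_n,1,s_n)&\text{in case a)},\\(s_0,u_n,a_n)&\text{in case b)},\end{cases}
\end{equation}
and we write $v=\lim v_n$. In case b), the monotonicity of $\psi$ and $\rho\psi$ gives $0<1/\psi(\rho)\le(1+\rho)/\psi(1)$. By Jensen's inequality, $1/u_n\le C(1+\kappa_{\eta_n}*\rho_n)$. Hence, in that case,
\begin{equation}\label{eq:inv}
1/u_n\text{ and }1/\psi(\rho_n)\text{ are equi-integrable on bounded subsets of }\OT.
\end{equation}

\begin{lem}[consistency of the nonlocal velocity]\label{lem:cons}
Along a subsequence, $u_n-\psi(\rho_n)\to0$ in $L^1_{\rm loc}([0,T]\times\R)$.
\end{lem}
\begin{proof}
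By \eqref{eq:ux} and dominated convergence, it suffices to show that $\Delta_{\eta_nz}\psi(\rho_n)\to0$ locally in measure for each $z>0$.

\emph{Case k1).} Put $D_n(z)=\|\Delta_{\eta_nz}\psi(\rho_n)\|_{L^2(\OT)}$ for $z\in\R$. By \eqref{eq:bounds}, a subsequence of $D_n$ tends to zero $\mu$-a.e., and hence on a set of positive Lebesgue measure. Each $D_n$ is even and subadditive, so $\{z:D_n(z)\to0\}$ is a subgroup of $\R$. By Steinhaus' theorem, it is all of $\R$.

\emph{Case k2).} Fix $z,L,\delta>0$, write $h=\eta_nz$, and omit the index $n$ except on $v_n$. By \eqref{eq:ux} and \eqref{eq:bounds}, the functions $\eta\,\partial_xu$ and $\Delta_{\pm h}u$ are uniformly bounded and tend to zero in $L^2(\OT)$. Since the densities are equi-integrable and bounded in $L^1$,
\begin{equation}\label{eq:small}
\int_{\OT}\big(\eta|\partial_xu|+|\Delta_{\pm h}u|\big)\rho\to0.
\end{equation}
The truncation $g=\min\{f,L\}$ satisfies
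\[
\partial_tg+\partial_x(\cV g)=\Sigma\coloneqq\one_{\{f<L\}}Q+\one_{\{f\ge L\}}La\,\partial_xu,
\]
and $h\|\Sigma\|_{L^1}\to0$ by \eqref{eq:small}. Let $k=\one_{(0,h)}-\one_{(-h,0)}$, so that $k'=2\delta_0-\delta_h-\delta_{-h}$, and define
\[
\Theta(t)=\iint_{\{|v_n(\omega)-v_n(\omega')|>\delta\}}\iint_{\R^2}\frac{k(x-y)\,g(t,x,\omega)\,g(t,y,\omega')}{v_n(\omega)-v_n(\omega')}\dd x\dd y\dd m\dd m'.
\]
We have $|\Theta|\le ChL/\delta\to0$. The source $\Sigma$ contributes at most $4hL\|\Sigma\|_{L^1}/\delta\to0$ to $\Theta(T)-\Theta(0)$. The transport terms replace $k(x-y)$ by $k'(x-y)$ times
\[
\cV(t,x,\omega)-\cV(t,y,\omega')=\vartheta(t,x)\big(v_n(\omega)-v_n(\omega')\big)+a(\omega')\big(u(t,x)-u(t,y)\big).
\]
The contribution of the second summand tends to zero by \eqref{eq:small}. In the first summand, the denominator cancels. Adding the excluded pairs $(\omega,\omega')$ then causes an error of at most $CL\sup_\xi m(|v_n-\xi|\le\delta)$. With $\gamma=\int_Yg\dd m$, we obtain
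\[
\limsup_n\Big|\int_{\OT}\vartheta\,\gamma\,(\Delta_h\gamma+\Delta_{-h}\gamma)\Big|\le CL\sup_{\xi\in\R}m\big(|v-\xi|\le2\delta\big).
\]
The right-hand side tends to zero with $\delta$, because the law of $v$ has no atoms. By a shift in $x$ and \eqref{eq:small}, the integral on the left equals $-\int_{\OT}\vartheta|\Delta_h\gamma|^2+o(1)$. Thus $\Delta_h\gamma\to0$ locally in measure, where in case b) we use \eqref{eq:inv}. Finally, $\|\rho-\gamma\|_{L^1}\to0$ as $L\to\infty$, uniformly in $n$. Hence $\Delta_h\rho$ and $\Delta_h\psi(\rho)$ tend to zero locally in measure.
\end{proof}

\subsection{Effective speeds and velocity averaging}
This subsection concerns only linear equations. For a density--flux pair $P=(r,j)$, we write $\dv P=\partial_tr+\partial_xj$. Given a second pair $P'=(r',j')$, the quantity $\det(P,P')=rj'-jr'$ is the rate at which the second population overtakes the first.

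\begin{lem}[overtaking inequality]\label{lem:cross}
Let $U\subset\R^2$ be open and bounded. Let $P_n,P_n'\in L^\infty(U;\R^2)$ satisfy $|j_n|\le Cr_n$ and $|j_n'|\le Cr_n'$, and let their divergences be bounded in $L^1(U)$. If $P_n\wto P$, $P_n'\wto P'$ and $z_n\wto z$ in $L^1(U)$, and $z_n\le\det(P_n,P_n')$, then $z\le\det(P,P')$ a.e.
\end{lem}
\begin{proof}
\emph{1. Reduction to constant limits.} Let $D=(-1,1)^2$, and fix $\zeta\in C_c^\infty(\frac12D)$ with $\zeta\ge0$ and $\int\zeta=1$. We may assume that $|\dv P_n|+|\dv P_n'|$ converges weakly-$*$ to a measure $\lambda$. Almost every $p\in U$ is a Lebesgue point of $P,P',z$ with $\lambda(p+\delta\ov D)=o(\delta)$. At such a point, compose all functions with $q\mapsto p+\delta q$. This multiplies the $L^1$ norms of the divergences by $1/\delta$. Let $n\to\infty$, then $\delta\to0$, and take a diagonal sequence. We may thus assume that $P,P',z$ are constants, that $P_n,P_n'$ are bounded in $L^1(D)$ and converge to $P,P'$ weakly-$*$ as measures, that $\int\zeta z_n\to z$, and that
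\[
S_n\coloneqq\dv P_n\to0,\qquad S_n'\coloneqq\dv P_n'\to0\qquad\text{in }L^1(D).
\]
It suffices to prove that $\int\zeta\det(P_n,P_n')\to\det(P,P')$.

\emph{2. Convergence uniformly in time.} For $\phi\in C_c^\infty((-1,1))$,
\[
\frac{\mathrm d}{\mathrm dt}\int\phi\,r_n\dd x=\int\phi'j_n\dd x+\int\phi\,S_n\dd x.
\]
Thus $\int\phi\,r_n\dd x$ is bounded in $W^{1,1}((-1,1))$, and so in $L^\infty$. As $r_n\ge0$, the mass of $r_n(t,\cdot)$ on compact intervals is bounded uniformly in $t$ and $n$. The first term on the right is then bounded in $L^\infty$, and the second tends to zero in $L^1$. By equicontinuity,
\begin{equation}\label{eq:unif}
\int\phi\,r_n\dd x\to r\int\phi\dd x\qquad\text{uniformly in }t.
\end{equation}
By the mass bound, \eqref{eq:unif} holds uniformly over any bounded equicontinuous family of functions $\phi$ supported in $[-\frac34,\frac34]$. The same is true for $r_n'$.

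\emph{3. The interaction identity.} Let $0<\eps<\frac18$, let $\varrho\ge0$ be an even mollifier supported in $(-\eps,\eps)$, and put $k(x)=\one_{\{x>0\}}-\int_{-\infty}^x\varrho$. Then $|k|\le\one_{(-\eps,\eps)}$, so \eqref{eq:unif} gives
\begin{equation}\label{eq:kr}
|k|*r_n+|k|*r_n'\le C\eps+o(1)\qquad\text{uniformly for }|x|\le\tfrac12+\eps,
\end{equation}
with $C$ independent of $\eps$. The function $R_n=k*r_n$ belongs to $W^{1,1}\cap L^\infty(\frac12D)$, with
\[
\partial_xR_n=r_n-\varrho*r_n,\qquad\partial_tR_n=k*S_n-(j_n-\varrho*j_n).
\]
Testing $\dv P_n'=S_n'$ with $\zeta R_n$ yields
\[
\int\zeta\det(P_n-\varrho*P_n,P_n')=-\int R_n\big(\nabla\zeta\cdot P_n'+\zeta S_n'\big)-\int\zeta r_n'\,(k*S_n).
\]
By \eqref{eq:kr}, the right-hand side is at most $C\eps+o(1)$ in absolute value; in the last term we move the convolution onto $\zeta r_n'$. By Step 2, $\zeta\,(\varrho*r_n)\to\zeta r$ and $\varrho*(\zeta r_n')\to r'\varrho*\zeta$ uniformly. Hence
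\[
\int\zeta\det(\varrho*P_n,P_n')=\int\zeta\,(\varrho*r_n)\,j_n'-\int j_n\;\varrho*(\zeta r_n')\to rj'-jr'.
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{theo}[rigidity of effective speeds]\label{theo:speed}
Let $U\subset\R^2$ be open and bounded. Let $b_n$ and $\vartheta_n>0$ be bounded in $L^\infty(U)$. Let $v_n\to v$ a.e.\ on $Y$, where $v$ fills an interval $I$. Let $0\le f_n\in L^\infty(U\times Y)$ converge weakly in $L^1(U\times Y)$ to $f$, and assume that
\[
\partial_tf_n+\partial_x\big((b_n+\vartheta_nv_n)f_n\big)\quad\text{is bounded in }L^1(U\times Y).
\]
Let $E$ be the set of $p=(t,x)\in U$ such that $f(p,\cdot)>0$ a.e. Then the following hold.
\begin{itemize}
\item[(i)] If $\vartheta_n\equiv1$ and $I=(-\infty,\beta)$ with $\beta\le\infty$, then $\ov{bf}\ge\ov b\,f$ a.e.\ on $E\times Y$.
\item[(ii)] If $\vartheta_n\equiv1$, $I=\R$, and the law of $v$ has no atoms, then $\int f_n\phi\dd m\to\int f\phi\dd m$ in $L^1(E)$ for every $\phi\in L^\infty(Y)$.
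\item[(iii)] If $b_n\equiv s_0$, $I=(0,\beta)$, and $1/\vartheta_n$ converges weakly in $L^1(U)$, then $\ov{1/\vartheta}\;\ov{\vartheta f}\ge f$ a.e.\ on $E\times Y$.
\end{itemize}
\end{theo}
\begin{proof}
We use only countably many weak limits, and may assume that all of them exist. On $E\times Y$, define the effective speed
\[
c=\big(\ov{bf}+v\,\ov{\vartheta f}\big)/f.
\]
For $L\in\mathbb N$, put $g_n=\min\{f_n,L\}$ and $\eps_L=\sup_n\|f_n-g_n\|_{L^1}$. By equi-integrability, $\eps_L\to0$ as $L\to\infty$. Let $\Gamma(p,\omega,\omega')\ge0$ be the weak-$*$ limit in $L^\infty(U\times Y\times Y)$ of $\vartheta_n(p)g_n(p,\omega)g_n(p,\omega')$. It is symmetric in $(\omega,\omega')$. We suppress the variable $p$.

\emph{1. Comparison of two markers.} Let $Z,Z'\subset Y$ be sets on which $v$ is bounded and $v_n\to v$ uniformly, with $\sup_Zv<\inf_{Z'}v$. Let $P_n$ and $P_n'$ be the integrals of $(1,b_n+\vartheta_nv_n)f_n$ over $Z$ and $Z'$. For large $n$,
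\[
\det(P_n,P_n')=\vartheta_n\int_Z\int_{Z'}\big(v_n(\omega')-v_n(\omega)\big)f_n(\omega)f_n(\omega')\dd m'\dd m\ge z_n,
\]
where $z_n$ is the same expression with $g_n$ in place of $f_n$. Lemma~\ref{lem:cross} shows that, a.e.\ on $E$, the inequality
\begin{equation}\label{eq:pair}
\big(v(\omega')-v(\omega)\big)\Gamma(\omega,\omega')\le\big(c(\omega')-c(\omega)\big)f(\omega)f(\omega')
\end{equation}
holds after integration over $Z\times Z'$. We may intersect $Z$ and $Z'$ with the members of a countable algebra that generates the Borel sets. By Egorov's theorem, countably many products $Z\times Z'$ cover $\{v(\omega)<v(\omega')\}$ up to a null set. Therefore, for a.e.\ $p\in E$, \eqref{eq:pair} holds for a.e.\ pair with $v(\omega)<v(\omega')$.

In particular, $c(\omega)\le c(\omega')$ for these pairs. For $\xi>\inf I$, set
\[
\sfc(\xi)=\esssup\{c(\omega):v(\omega)<\xi\}.
\]
This function is finite and nondecreasing, and by Fubini's theorem
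\begin{equation}\label{eq:sandwich}
\sfc(v(\omega))\le c(\omega)\le\sfc(v(\omega)+)\qquad\text{for a.e.\ }\omega.
\end{equation}
Let $N$ be a Lebesgue null set that carries the singular part of the law of $v$, and put $Y_1=\{v\notin N\}$. Since $\sfc$ has countably many jumps, $c=\sfc\circ v$ a.e.\ on $Y_1$. For $h\in L^1(Y)$, let $[h]\in L^1(I)$ be the Lebesgue density of the image of $h\one_{Y_1}m$ under $v$. Because $v$ fills $I$ and $p\in E$, we have $[f]>0$ a.e.\ on $I$.

\emph{2. A lower bound for $\sfc'$.} Let $(y_n)$ be bounded in $L^\infty(U)$. We claim that, for a.e.\ $p\in E$,
\begin{equation}\label{eq:key}
\sfc'\ge2\,\frac{[\ov{\vartheta yf}]}{[f]}-\ov{\vartheta y^2}\qquad\text{a.e.\ on }I.
\end{equation}
Passing to the limit in $\vartheta_n(\int g_n\phi\dd m-y_n)^2\ge0$ gives
\begin{equation}\label{eq:psd}
\iint\Gamma(\omega,\omega')\phi(\omega)\phi(\omega')\dd m\dd m'\ge2\int\ov{\vartheta yg}\,\phi\dd m-\ov{\vartheta y^2}.
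\end{equation}
For a.e.\ $p$, this holds for a countable dense set of $\phi\in L^1(Y)$. It then holds for all $\phi\in L^1(Y)$, as $\Gamma$ and $\ov{\vartheta yg}$ are bounded. Fix such a $p\in E$. For $B=(\xi_0,\xi_0+\delta)\Subset I$ and $\eps>0$, choose
\[
\phi=\frac{\one_{Y_1}\one_B(v)}{\delta\,([f](v)+\eps)}.
\]
The set $\{v(\omega)=v(\omega')\}$ is null in $Y_1\times Y_1$. By \eqref{eq:pair}, the left-hand side of \eqref{eq:psd} is therefore at most
\[
\frac1{\delta^2}\int_B\int_B\frac{\sfc(\xi')-\sfc(\xi)}{\xi'-\xi}\dd\xi\dd\xi'=\frac1\delta\int_BK\Big(\frac{\xi-\xi_0}\delta\Big)\dd\sfc(\xi),
\]
where
\[
K(y)=2\int_0^y\int_y^1\frac{\mathrm d\xi'\dd\xi}{\xi'-\xi}=-2y\log y-2(1-y)\log(1-y).
\]
The function $K$ is bounded and has integral $1$ on $(0,1)$. By the Lebesgue differentiation theorem for the measure $\mathrm d\sfc$, this upper bound tends to $\sfc'(\xi_0)$ as $\delta\to0$, for a.e.\ $\xi_0$. Hence
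\[
\sfc'\ge2\,\frac{[\ov{\vartheta yg}]}{[f]+\eps}-\ov{\vartheta y^2}\qquad\text{a.e.\ on }I.
\]
Finally, $|\ov{\vartheta yf}-\ov{\vartheta yg}|\le C(f-\ov g)$, and $f-\ov g$ decreases to zero a.e.\ as $L\to\infty$. Letting $L\to\infty$ and $\eps\to0$ proves \eqref{eq:key}.

\emph{3. Proof of (i).} Here $|c-v|\le\sup_n\|b_n\|_{L^\infty}$, so $d(\xi)=\sfc(\xi)-\xi-\ov b$ is bounded on $I$. Apply \eqref{eq:key} to $y_n=1+\theta(b_n-\ov b)$ with $\theta\in\mathbb Q$. We have $[\ov{yf}]=(1+\theta d)[f]$ and $\ov{y^2}\le1+C\theta^2$. Thus $d'\ge2\theta d-C\theta^2$, and optimizing in $\theta$ gives $d'\ge d^2/C$ a.e. The singular part of $\mathrm d\sfc$ is nonnegative, so
\[
d(\xi_2)-d(\xi_1)\ge\frac1C\int_{\xi_1}^{\xi_2}d(\xi)^2\dd\xi\qquad\text{for }\xi_1<\xi_2\text{ in }I.
\]
It follows that $d$ is nondecreasing and square integrable on $I$. Hence $d(-\infty)=0$ and $d\ge0$. By monotonicity of $\sfc$, the bound $\sfc(\xi)\ge\xi+\ov b$ extends to $\xi=\beta$ if $\beta$ is finite. Now \eqref{eq:sandwich} gives $c\ge v+\ov b$, which is (i).

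\emph{4. Proof of (ii).} If $I=\R$, then also $d(+\infty)=0$, so that $d\equiv0$. By \eqref{eq:sandwich}, $c=v+\ov b$. Since the law of $v$ has no atoms, \eqref{eq:pair} becomes $\Gamma(\omega,\omega')\le f(\omega)f(\omega')$ a.e. It suffices to treat $0\le\phi\le1$. Put $\gamma_n=\int g_n\phi\dd m$ and $r=\int f\phi\dd m$. On $E$ we have $\ov{\gamma^2}\le r^2$ and $0\le\ov\gamma\le r$, and $\|r-\ov\gamma\|_{L^1}\le\eps_L$. Therefore
\[
\limsup_n\int_E|\gamma_n-\ov\gamma|\le\int_E\big(\ov{\gamma^2}-\ov\gamma^2\big)^{1/2}\le\int_E\big(2r(r-\ov\gamma)\big)^{1/2}\le\big(2\|r\|_{L^1}\eps_L\big)^{1/2}.
\]
Thus $\limsup_n\|\int f_n\phi\dd m-r\|_{L^1(E)}\le2\eps_L+(2\|r\|_{L^1}\eps_L)^{1/2}$, which tends to zero as $L\to\infty$. Since the argument applies to any subsequence, the whole sequence converges.

\emph{5. Proof of (iii).} The function $\lambda=1/\ov{1/\vartheta}$ is bounded. Apply \eqref{eq:key} to $y_n=\lambda\min\{1/\vartheta_n,k\}$ with $k\in\mathbb N$. Then
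\[
\ov{\vartheta y^2}\le\lambda,\qquad0\le\lambda f_n-\vartheta_ny_nf_n\le\lambda f_n\one_{\{\vartheta_n<1/k\}}.
\]
The set $\{\vartheta_n<1/k\}$ has measure at most $C/k$, so $\ov{\vartheta yf}$ increases to $\lambda f$ as $k\to\infty$. Hence $\sfc'\ge\lambda$ a.e.\ on $I$. As $\sfc$ is nondecreasing and $\sfc\ge s_0$, we get $\sfc(\xi)\ge s_0+\lambda\xi$ for $0<\xi\le\beta$. By \eqref{eq:sandwich}, $v\,\ov{\vartheta f}/f\ge\lambda v$. Since $v>0$, this is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:avg}]
Apply Theorem~\ref{theo:speed}(ii) with $Y=\R$, a Gaussian measure $m$, and $v_n(\omega)=\omega$. Use $\phi$ divided by the Gaussian density as the test function.
\end{proof}

\subsection{Compactness and convergence to a weak solution}
The inequalities of Theorem~\ref{theo:speed} point in the opposite direction to those forced by the monotonicity of $\psi$. This excludes oscillations.

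\begin{theo}[convergence to a weak local solution]\label{theo:weak}
Under the assumptions of Theorem~\ref{theo:main}, the limit $f$ of Section~\ref{sec:weak} is a weak solution of \eqref{eq:L}, and the convergences stated in Theorem~\ref{theo:main} hold.
\end{theo}
\begin{proof}
Let $U\subset\OT$ be open and bounded, and put $E_0=U\cap\{\rho>0\}$. By Lemma~\ref{lem:pos}, $E_0$ is contained, up to a null set, in the set $E$ of Theorem~\ref{theo:speed}. Let $\nu=\nu_{t,x}$ be the Young measure of $(\rho_n)$; its barycenter is $\rho$. By Lemma~\ref{lem:cons} and equi-integrability,
\[
\ov u=\int\psi(\xi)\dd\nu(\xi),\qquad\ov{u\rho}=\int\xi\psi(\xi)\dd\nu(\xi).
\]
We claim that $\psi$ is constant on the support of $\nu$ at a.e.\ point of $U$. Outside $E_0$ this is clear, since $\nu=\delta_0$ there.

\emph{Case a).} By \eqref{eq:form} and Theorem~\ref{theo:speed}(i), integrated over $Y$,
\begin{equation}\label{eq:cov}
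\ov{u\rho}\ge\ov u\,\rho\qquad\text{a.e.\ on }E_0.
\end{equation}
Equivalently, $\iint(\xi-\xi')(\psi(\xi)-\psi(\xi'))\dd\nu(\xi)\dd\nu(\xi')\ge0$. The integrand is negative unless $\psi(\xi)=\psi(\xi')$, which proves the claim.

\emph{Case b).} By \eqref{eq:inv} and Lemma~\ref{lem:cons}, $1/u_n\wto\int(1/\psi)\dd\nu$ in $L^1(U)$. Theorem~\ref{theo:speed}(iii) gives, on $E_0$,
\[
\iint\big(\xi\psi(\xi)-\xi'\psi(\xi')\big)\Big(\frac1{\psi(\xi)}-\frac1{\psi(\xi')}\Big)\dd\nu(\xi)\dd\nu(\xi')=2\big(\rho-\ov{1/u}\;\ov{u\rho}\big)\le0.
\]
The integrand is positive unless $\psi(\xi)=\psi(\xi')$, which again proves the claim.

\emph{Case c).} It suffices to prove \eqref{eq:cov}. Removing a subset from $Y_0$, we may assume that the law of $s|_{Y_0}$ is absolutely continuous. Theorem~\ref{theo:speed}(ii) then applies on $Y_0$, with the normalized measure, $v_n=s_n$ and $b_n=a_0u_n$.

Let $Z'\subset Y$ be a set on which $s$ is bounded and $(a_n,s_n)$ converges uniformly. Choose $Z\subset Y_0$ of positive measure with the same properties, on which $s$ is so negative that $\cV_n(\cdot,\omega)\le\cV_n(\cdot,\omega')$ for $\omega\in Z$, $\omega'\in Z'$ and large $n$. Set
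\[
r_n=\int_Zf_n\dd m,\quad q_n=\int_Zs_nf_n\dd m,\quad P_n=(r_n,q_n+a_0u_nr_n),\quad P_n'=(r_n',j_n')=\int_{Z'}(1,\cV_n)f_n\dd m.
\]
Then $\det(P_n,P_n')\ge0$. By Theorem~\ref{theo:speed}(ii), $r_n\to r$ and $q_n\to q$ in $L^1(E_0)$, and we may assume that they converge a.e.\ there. Moreover, $r>0$ on $E_0$. By Egorov's theorem, $E_0$ is exhausted by sets $F$ on which this convergence is uniform and $r,q$ are bounded. Lemma~\ref{lem:cross}, with $z_n=\one_F\det(P_n,P_n')$, gives
\[
rj'-qr'-a_0r\,\ov{ur'}\le rj'-(q+a_0\ov u\,r)r'\qquad\text{a.e.\ on }F.
\]
Hence $\ov{ur'}\ge\ov u\,r'$ a.e.\ on $E_0$. Letting $m(Y\setminus Z')\to0$ and using equi-integrability, we obtain \eqref{eq:cov}.

\emph{Passage to the limit.} The level sets of $\psi$ are intervals, so the level set that carries $\nu$ contains its barycenter $\rho$. Therefore $\psi(\rho_n)\to\psi(\rho)$ in $L^1(U)$, and by Lemma~\ref{lem:cons} also $u_n\to\psi(\rho)$. If $\psi$ is strictly decreasing, then $\nu=\delta_\rho$, and weak compactness in $L^1(\OT)$ gives $\rho_n\to\rho$ in $L^1(\OT)$.

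We may assume that $u_n\to\psi(\rho)$ a.e. For $Z'$ as above, $\cV_n$ and $M(u_n,\cdot)$ converge boundedly a.e.\ on $\OT\times Z'$. Hence $\cV_nf_n\wto V(\rho,\cdot)f$ and $\rho_nM(u_n,\cdot)\wto\rho M(\psi(\rho),\cdot)$ in $L^1(\OT\times Z')$. Such sets exhaust $Y$, so \eqref{eq:L} holds for a.e.\ $\omega$.
\end{proof}

\section{Entropy admissibility and uniqueness of the limit}\label{sec:entropy}
Smooth positive solutions of \eqref{eq:L} with sufficient decay satisfy $\frac{\mathrm d}{\mathrm dt}H(f)=\cS(f,\psi(\rho))$. We require the corresponding inequality, tested against decreasing exponentials in time. By \eqref{eq:Sbound}, $\cS$ is well defined and bounded above along every weak solution.

\begin{defi}[entropy solution]\label{defi:entropy}
A weak solution of \eqref{eq:L} is an entropy solution if, for all sufficiently large $\Lambda$ and all $t\in[0,T]$,
\begin{equation}\label{eq:entropy}
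e^{-\Lambda t}H(f(t))+\int_0^te^{-\Lambda t'}\big(\Lambda H(f)-\cS(f,\psi(\rho))\big)\dd t'\le H(f_0).
\end{equation}
\end{defi}

\begin{theo}[entropy admissibility of the limit]\label{theo:entropy}
The solution of Theorem~\ref{theo:weak} satisfies \eqref{eq:entropy} for all $\Lambda\ge AM^*\|w\|_{L^1}/\tau$. In case a), it does so for all $\Lambda\ge0$.
\end{theo}
\begin{proof}
By \eqref{eq:balance}, $f_n$ satisfies the analogue of \eqref{eq:entropy} with $H_n$, $\cS_n(f_n,u_n)$ and $f_{0,n}$. It remains to show that the left-hand side is lower semicontinuous. Put $M_n=M(u_n,\omega)$ and $\hat M_n=\int_YM_n/a_n\dd m$. Using $\rho_n=\int f_n\dd m$, we can write $\tau(\Lambda H_n-\cS_n)$ as the integral over $\R\times Y$ of
\[
\frac{M_n}{a_n}\,\rho_n\log\frac{\rho_n}{f_n}+\hat M_n\,f_n\log\frac{f_n}{\rho_n}+\Big(\frac{1+\tau\Lambda}{a_n}-\hat M_n\Big)f_n\log f_n+\frac{f_n-\rho_nM_n}{a_n}.
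\]
For the stated $\Lambda$, the third coefficient is nonnegative; in case a), $a_n=\hat M_n=1$. The integrand is therefore convex and lower semicontinuous in $(\rho_n,f_n)$, and its coefficients converge a.e. By $\alpha\log(\alpha/\beta)\ge\alpha-\beta$ and \eqref{eq:young} with $y=\sqrt{|x|}$, its negative part is at most
\[
C\rho_n+\frac C{a_n}\Big(\big(1+\sqrt{|x|}\big)f_n+e^{-\sqrt{|x|}}\Big).
\]
By \eqref{eq:bounds} and $1/a_n\le w$, these functions are equi-integrable and have uniformly small tails in $x$.

We now use Ioffe's theorem \cite{Ioffe}. On a finite nonatomic measure space, it states that $\int F(y,z)\le\liminf\int F(y_n,z_n)$ if $F$ is lower semicontinuous with values in $(-\infty,\infty]$ and convex in $z$, $y_n\to y$ a.e., $z_n\wto z$ in $L^1$, and the negative parts of $F(y_n,z_n)$ are equi-integrable. Apply it on $\{|x|<R\}$ and let $R\to\infty$. This handles the time integral. The same argument gives $H(f(t))\le\liminf H_n(f_n(t))$.
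\end{proof}

Theorems~\ref{theo:weak} and \ref{theo:entropy} together prove Theorem~\ref{theo:main}.

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Take the exponential kernel and $\eta_n=1/n$. Let $f_{0,n}$ be the mollification in $x$ of $\min\{f_0,n\}$ at scale $1/n$. These data are regular and converge to $f_0$ in $L^1$. By Jensen's inequality and dominated convergence, they satisfy Assumption~\ref{ass:seq}. Apply Theorem~\ref{theo:main} with $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

The relative entropy method \cite{Dafermos} shows that \eqref{eq:entropy} selects the classical solution whenever there is one.

\begin{theo}[weak--strong uniqueness]
Let Assumption~\ref{ass:basic} hold, let $\psi'$ be Lipschitz, and let $\log M$ be Lipschitz in $u$ uniformly in $\omega$. Let $\tilde f>0$ be a weak solution of \eqref{eq:L} with datum $f_0$ and density $\tilde\rho$. Assume that $\tilde f$ is $C^1$ on $[0,T]\times\R$ for a.e.\ $\omega$, and that
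\[
\tilde f+|\partial_x\log\tilde f|+\tilde\rho/\tilde f\le C,\qquad|\log\tilde f|\le C(1+|x|).
\]
Then every entropy solution $f$ with datum $f_0$ equals $\tilde f$. In particular, the whole sequence converges in Theorem~\ref{theo:main}.
\end{theo}
\begin{proof}
Write $u=\psi(\rho)$, $G=\rho M(u,\omega)$ and $Q=(G-f)/\tau$, and use tildes for the same quantities formed with $\tilde f$. Put $\ell=\log\tilde f$, $\Phi(\alpha|\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta$, and
\[
\cE=\iint\frac{\Phi(f|\tilde f)}a\dd m\dd x=H(f)-\cB,\qquad\cB=\iint\frac{f\ell+f-\tilde f}a\dd m\dd x.
\]
We have $\partial_t\ell+(a\tilde u+s)\partial_x\ell=\tilde Q/\tilde f-a\,\partial_x\tilde u$. Since $\cN(f)$ is bounded, $\ell/a$ is an admissible test function. Using $\int\tilde\rho\,\partial_x\tilde u\dd x=0$ and writing $z=f/\tilde f$, we find
\begin{align*}
\cS(f,u)-\cB'={}&-\int\partial_x\tilde\rho\,\big(u-\tilde u-\psi'(\tilde\rho)(\rho-\tilde\rho)\big)\dd x-\iint(u-\tilde u)(f-\tilde f)\,\partial_x\ell\dd m\dd x\\
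&+\iint\frac{Q\log z-\tilde Q(z-1)}a\dd m\dd x.
\end{align*}
Let $e_0=\int\Phi(f|\tilde f)\dd m$ and $D=\int|f-\tilde f|\dd m$, so that $\int e_0\dd x\le A\cE$. From $\Phi(\alpha|\beta)\ge(\alpha-\beta)^2/(2\alpha+2\beta)$ we get $D^2\le2(2\tilde\rho+D)e_0$, and hence $D\min\{1,D\}\le Ce_0$. Since $\psi$ and $\psi'$ are bounded and Lipschitz, the first two terms are at most $C\cE$.

For the third term, maximizing over $z$ gives
\[
\tau\big(Q\log z-\tilde Q(z-1)\big)=G\log z-\tilde G(z-1)-\Phi(f|\tilde f)\le\Phi(G|\tilde G).
\]
The function $y=\log(M(u,\omega)/M(\tilde u,\omega))$ satisfies $|y|\le C\min\{1,D\}$, and $\Phi(\rho|\tilde\rho)\le e_0$ by Jensen's inequality. Thus
\[
\Phi(G|\tilde G)=M(\tilde u,\omega)\Big(e^y\Phi(\rho|\tilde\rho)+ye^y(\rho-\tilde\rho)+\tilde\rho\,(ye^y-e^y+1)\Big)\le Ce_0.
\]
Altogether, $\cS(f,u)-\cB'\le C\cE$. Since $\cB(0)=H(f_0)$, \eqref{eq:entropy} yields
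\[
e^{-\Lambda t}\cE(t)+(\Lambda-C)\int_0^te^{-\Lambda t'}\cE\dd t'\le0.
\]
Choosing $\Lambda\ge C$ gives $\cE\equiv0$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{itemize}
\item The condition $\tau<\infty$ is needed only for Lemma~\ref{lem:pos}. For the conservative model, Theorem~\ref{theo:weak} would follow if positivity of the initial datum were known to persist in the weak limit.
\item If all speeds are nonnegative and the flux has a decreasing branch, backward waves are slower than every vehicle. Theorem~\ref{theo:speed} does not exclude oscillations carried by these waves. This is the situation for the marker range $[\omega_{\min},\infty)$ used in \cite{HPRV}.
\item Step 2 in the proof of Theorem~\ref{theo:speed} differentiates with respect to the speed. It has no counterpart for a fixed finite number of classes, and it gives no rate of convergence.
\item We do not know whether entropy solutions of \eqref{eq:L} are unique when no classical solution exists.
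\end{itemize}

\end{document}
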